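\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Products of singular matrices]{Highest weight modules and products of
singular matrices in prescribed conjugacy class closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the collections of conjugacy classes of complex $n\times n$ matrices,
invertible or not, whose closures contain matrices satisfying
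$A_1\cdots A_h=A_{h+1}\cdots A_k$. For invertible classes this was done by
Crawley-Boevey, using the roots of a Kac-Moody Lie algebra. The general answer
also involves the weights of an integrable module, whose highest weight is given by
the nullities of the classes. In several cases we can dispense with the closures.
The proofs use Scott's inequality, Laffey's lemma on commutators of rank one,
and a procedure for moving eigenvalues to zero.
\end{abstract}
\maketitle

\section{Introduction}
Which matrices are products of matrices with given Jordan normal forms?
For invertible matrices this is the recognition problem of Neto and Silva \cite{NS},
and it amounts to solving $A_1\cdots A_k=1$ with $A_i$ in a given conjugacy class $C_i$.
Crawley-Boevey \cite[Theorem 1.3]{CB} found exactly when there is a solution with
$A_i$ in the closure $\overline{C_i}$. In this paper we remove the hypothesis of
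invertibility from his theorem. Singular factors cannot be taken from one side of an equation
to the other, so the equation to be studied is
\begin{equation}\label{e:main}
A_1\cdots A_h=A_{h+1}\cdots A_k .
\end{equation}
Here $0\le h\le k$, an empty product is the identity, and $C_1,\dots,C_k$ are
arbitrary conjugacy classes in $M_n(\C)$. Our opening question is the case $h=k-1$.

The invertible theory has been taken much further since \cite{CB}. The criterion
conjectured there for irreducible solutions was proved to be sufficient by
Crawley-Boevey and Shaw \cite{CS}, and necessary by Crawley-Boevey and Hubery \cite{CH}
and by Shu \cite{Shu}; see also \cite{Hennecart}. This work concerns local systems,
and excludes the eigenvalue zero. For singular matrices, the results known to us
either treat special classes or prescribe only part of the Jordan form.
Ballantine \cite{Ballantine} and Botha \cite{Botha} dealt with products of idempotents.
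Products of idempotent and square-zero matrices are surveyed in \cite{Hattingh},
and Mabilat \cite{Mabilat} describes the products of a nilpotent matrix with an
idempotent or an involution. Sourour and Tang \cite{ST} determined the possible
eigenvalues of two factors of a singular matrix. In his study of products of two
quadratic matrices, de Seguins Pazzis \cite{dSP} leaves the singular case aside as
needing other methods.

To describe the classes, choose integers $w_i\ge2$ and numbers $\xi_{ij}\in\C$,
possibly zero, such that
\[
A_i(A_i-\xi_{i1})\cdots(A_i-\xi_{i,w_i})=0
\]
for $A_i\in C_i$. Let $\nu_i=\dim\Ker A_i$ and $\nu=\max_i\nu_i$, and put
\begin{equation}\label{e:alpha}
\alpha_0=n-\nu,\qquad
\alpha_{ij}=\rank A_i(A_i-\xi_{i1})\cdots(A_i-\xi_{ij})\quad(1\le j<w_i).
\end{equation}
As in \cite{CB}, let $\Gamma$ be the star-shaped graph with centre $0$ and $k$ arms,
the $i$th arm having consecutive vertices $[i,1],\dots,[i,w_i-1]$. Let $I$ be its
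vertex set. We regard $\alpha$ as an element of the root lattice $\Z^I$ of the Kac-Moody
Lie algebra of $\Gamma$. We write $\epsilon_v$ for the simple roots, $\Lambda_v$ for the
fundamental weights and $W$ for the Weyl group.

Let $s_i=1$ for $i\le h$ and $s_i=-1$ for $i>h$. Denote by $\Delta_\xi$ the set of
positive roots $\beta$ such that $\beta_{i,j-1}=\beta_{ij}$ whenever $\xi_{ij}=0$, and
\[
\prod_{\xi_{ij}\ne0}\xi_{ij}^{\,s_i(\beta_{i,j-1}-\beta_{ij})}=1 .
\]
Here $\beta_{i0}$ means $\beta_0$, and $\beta_{i,w_i}$ means $0$. These roots account
for the invertible solutions.

Any solution of (\ref{e:main}) with $A_i\in C_i$ satisfies Sylvester's inequalities
\begin{equation}\label{e:syl}
\nu\le\nu_1+\dots+\nu_h,\qquad \nu\le\nu_{h+1}+\dots+\nu_k .
\end{equation}
They imply that the weight
\[
\Lambda=\Big(\sum_{i=1}^k\nu_i-2\nu\Big)\Lambda_0+\sum_{i=1}^k(\nu-\nu_i)\Lambda_{i1}
\]
is dominant. Let $L(\Lambda)$ be the irreducible module with this highest weight.
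We call the collection $C_1,\dots,C_k$ \emph{admissible} if (\ref{e:syl}) holds and
\begin{equation}\label{e:adm}
\alpha=\sigma+\beta+\gamma+\cdots,
\end{equation}
where $\Lambda-\sigma$ is a weight of $L(\Lambda)$ and $\beta,\gamma,\dots$ is a list,
possibly empty, of elements of $\Delta_\xi$.

Every matrix is the direct sum of a nilpotent matrix and an invertible one, which we
call its \emph{nilpotent part} and \emph{invertible part}. We use the same terms for
conjugacy classes. Our main result is the following.

\begin{thm}\label{t:main}
Equation \textup{(\ref{e:main})} has a solution with $A_i\in\overline{C_i}$ if and only
if $C_1,\dots,C_k$ can be made admissible by replacing the nilpotent part of each class
by a nilpotent class in its closure, possibly itself.
\end{thm}

There are finitely many such replacements, and one uses the same $w_i$ and $\xi_{ij}$
for all of them. If the classes are invertible, there is nothing to replace, and
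$\Lambda=0$ forces $\sigma=0$. The statement is then Crawley-Boevey's theorem, which
is an ingredient of our proof. If the classes are diagonalizable, the theorem says that
(\ref{e:main}) is solvable with $A_i\in C_i$ exactly when they are admissible.

A matrix $A$ has \emph{index at most one} if its nilpotent part is a zero matrix, that is,
if $\rank A^2=\rank A$. When such a matrix is to be factorized, we can say precisely
which nilpotent parts the factors may have.

\begin{thm}\label{t:exact}
Suppose that $h=k-1$ and that $C_k$ has index at most one. Then $C_1,\dots,C_k$ is
admissible if and only if there is a solution of \textup{(\ref{e:main})} in which each
$A_i$ lies in $\overline{C_i}$ and has the same nilpotent part as $C_i$.
\end{thm}

\begin{cor}\label{c:exact}
Suppose in addition that $\Delta_\xi$ contains no root $\beta\le\alpha$ with $\beta_0>0$.
Then $C_k\subseteq C_1\cdots C_{k-1}$ if and only if \textup{(\ref{e:syl})} holds and
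$\Lambda-\alpha$ is a weight of $L(\Lambda)$.
\end{cor}

The extra hypothesis holds when the nonzero eigenvalues are generic. It also holds,
whatever the other classes may be, when one class is nilpotent, for we can take all of
its $\xi_{ij}$ to be zero.

As a first example, let $C_1,\dots,C_{k-1}$ consist of idempotents, let $h=k-1$, and let
$B\in C_k$ be diagonalizable. With $\xi_{i1}=1$ for $i<k$, the vector $\alpha$ is
supported on a path, and the weights in question are those of a symmetric power.
The criterion becomes $\nu_i\le\dim\Ker B$ and $\rank(B-1)\le\nu_1+\dots+\nu_{k-1}$,
in agreement with \cite{Botha}.

For a second example, consider $A_1A_2=A_3$, where $A_i$ is diagonalizable, has
nullity $\nu$, and has two generic nonzero eigenvalues with multiplicities $a_i\ge b_i$.
Then $\Gamma$ is of type $D_4$, and $\Lambda$ is $\nu$ times the highest root $\theta$.
The weights of $L(\Lambda)$ are the elements of the root lattice whose inner products
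$x_0,\dots,x_3$ with $\theta,\epsilon_{11},\epsilon_{21},\epsilon_{31}$ satisfy
$|x_i|+|x_j|\le2\nu$ for $i\ne j$. For $\Lambda-\alpha$ one has $x_0=3\nu-n$ and
$x_i=a_i-b_i$. Thus there is a solution if and only if
\[
a_i\le2\nu\quad\text{and}\quad a_i+a_j\le n\qquad(i\ne j).
\]

We do not solve the problem for the classes themselves in general, nor do we decide
when there is an irreducible solution. Both implications in Theorem~\ref{t:exact} fail
without the condition on $C_k$. Indeed, let every $C_i$ be the class of nonzero nilpotent
$2\times2$ matrices. The equation $A_1=A_2$ is solvable, but the classes are not
admissible. For $A_1A_2=A_3$ they are admissible, but there is no solution in the classes;
this is the exceptional case in \cite{ST}.

Section~\ref{s:types} fixes notation. In Sections~\ref{s:stable} and \ref{s:scott} we
separate a solution into an invertible summand and a `stable' one, and show that the
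latter gives a weight of $L(\Lambda)$. For the converse we start from invertible
solutions and move eigenvalues to zero one after another. This is prepared in
Sections~\ref{s:genpos} and \ref{s:move}, and the results above are proved in
Section~\ref{s:proofs}. The passage between weights and roots of a larger graph is
familiar from quiver varieties \cite{Nakajima,CBmm}.

\section{Types and roots}\label{s:types}
An \emph{array} is a collection of integers $c=(c_{ij})$, with $1\le i\le k$ and
$0\le j\le w_i+1$, whose $k$ rows all have the same sum $|c|$. Position $0$ in each row
will record a kernel, and position $w_i+1$ is a spare. Put
\[
(c,d)=(2-k)|c|\,|d|+\sum_{i,j}c_{ij}d_{ij}.
\]
Let $\hat\Gamma$ be obtained from $\Gamma$ by lengthening each arm by two vertices.
List the positions of row $i$ in the order $1,2,\dots,w_i+1,0$. Taking successive
differences along the arms then identifies the root lattice of $\hat\Gamma$, and its
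bilinear form, with the group of arrays. An element $\beta\in\Z^I$ becomes the array with
entries $\beta_{i,j-1}-\beta_{ij}$ for $1\le j\le w_i$ and zeros in the other two positions.

We need the following facts from \cite[\S1]{CB}. The reflections at the vertices of an
arm generate all permutations of the corresponding row, so these permutations preserve
roots. A root $c$ with $|c|>0$ has nonnegative entries, and is called \emph{strict}.
A root with $|c|=0$ has just two nonzero entries, which are $1$ and $-1$ and lie in one row.

Let $c$ be a nonnegative array, and let $\zeta_{ij}\in\C$ be given for every position.
A tuple $A=(A_1,\dots,A_k)$ of endomorphisms of a space $V$ of dimension $|c|$ has
\emph{type} $(\zeta,c)$ if each $A_i$ preserves a flag whose successive quotients have
dimensions $c_{ij}$, and acts on them as the scalars $\zeta_{ij}$. We say that
$\zeta_{ij}$ \emph{occurs} if $c_{ij}>0$; the other values are irrelevant. For fixed
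$\zeta$, arrays add under direct sums.

\begin{lem}\label{l:type}
This condition on $A_i$ does not depend on the order of the quotients in the flag. It
defines the closure of the conjugacy class in which $\dim\Ker(A_i-\lambda)^t$ is the sum
of the $t$ largest $c_{ij}$ with $\zeta_{ij}=\lambda$, or of all of them if there are
fewer than $t$.
\end{lem}

\begin{proof}
Consider the subquotient formed by two adjacent steps, of dimensions $a$ and $b$.
If the two scalars differ, it is the sum of two eigenspaces. If both equal $\lambda$, then
$A_i-\lambda$ has square zero and rank at most $\min(a,b)$ on it, so there are subspaces
of dimensions $a$ and $b$ between its image and kernel. In both cases the steps can be
exchanged. Now arrange the dimensions in decreasing order and apply \cite[Theorem 2.1]{CB}.
\end{proof}

Returning to the classes $C_i$, put $\xi_{i0}=0$ and $\xi_{i,w_i+1}=1$. Let $\rho$ be the
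array with $\rho_{i0}=\nu_i$, $\rho_{i1}=\nu-\nu_i$ and all other entries zero.
If $\xi_{ij}$ is the $t$th appearance of its value in $\xi_{i0},\xi_{i1},\dots$, then
$(\rho+\alpha)_{ij}$ counts the Jordan blocks in $C_i$ with this eigenvalue and size
at least $t$. Hence $A$ has type $(\xi,\rho+\alpha)$ if and only if
$A_i\in\overline{C_i}$ for all $i$. Moreover
\begin{equation}\label{e:cols}
(\rho+\alpha)_{ij}\le\nu_i\quad\text{whenever }\xi_{ij}=0 .
\end{equation}
Direct calculation gives
\begin{equation}\label{e:rho}
(\rho,\epsilon_v)=-\langle\Lambda,\epsilon_v^\vee\rangle\qquad(v\in I),
\end{equation}
so the map $\rho+\sigma\mapsto\Lambda-\sigma$, for $\sigma\in\Z^I$, commutes with $W$.

From now on a \emph{solution} is a solution of (\ref{e:main}) on some finite-dimensional
space $V$. It is \emph{invertible} if all $A_i$ are invertible. After inverting the
factors on the right, \cite[Theorem 9.4]{CB} takes the following form.

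\begin{thm}[Crawley-Boevey]\label{t:cb}
Suppose that the $\zeta_{ij}$ which occur are nonzero. There is a solution of type
$(\zeta,c)$ if and only if $c$ is a sum of strict roots $d$ satisfying
$\prod_{d_{ij}>0}\zeta_{ij}^{\,s_id_{ij}}=1$.
\end{thm}

We may exchange the two sides of (\ref{e:main}). We may also permute the classes on
either side. Indeed, every matrix is conjugate to its transpose, so that
$XY=(gY^Tg^{-1})(gX^Tg^{-1})$ for some $g$. We refer to these operations as
\emph{rearranging}. They affect neither solvability in given classes nor admissibility.

\section{Stable solutions}\label{s:stable}
A subspace is \emph{invariant} if all $A_i$ preserve it. We call a solution \emph{stable}
if no nonzero invariant subspace is contained in $\bigcap_i\Ima A_i$, and no proper
invariant subspace contains $\sum_i\Ker A_i$. Since Grassmannians are compact, stability
is an open condition among solutions in which the ranks of the $A_i$ are fixed.

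\begin{lem}\label{l:split}
Given a solution $A$, there is a solution $A'$, with $A'_i$ in the closure of the
conjugacy class of $A_i$, which is the direct sum of an invertible solution and a stable one.

If one side of the equation consists of a single matrix of index at most one, then $A'$
can be chosen to have the same nilpotent parts as $A$, and to have nonzero invertible
summand unless $A$ is stable.
\end{lem}

\begin{proof}
Take $A'$ to be the direct sum of the composition factors of $A$, and consider the sum of
those which are not invertible. An invariant subspace $U$ of this sum has an invariant
complement $U'$. If $U\subseteq\bigcap\Ima A_i'$, then all $A_i'$ are surjective on $U$,
so $U=0$. If $U\supseteq\sum\Ker A_i'$, they are all injective on $U'$, so $U'=0$.

For the second part, suppose that $U$ violates one of the conditions for stability of $A$.
The single matrix is then invertible on $U$ in the first case, and on $V/U$ in the second.
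The same holds for the other matrices, since it is their product. Replacing $V$ by
$U\oplus V/U$ therefore splits off a nonzero invertible summand and leaves the nilpotent
parts unchanged. Continue with the other summand.
\end{proof}

We deform solutions as follows. Let
\[
\mathcal U=\{u\in\GL(V)^k: u_h\cdots u_1=u_k\cdots u_{h+1}\}.
\]
This is a manifold, with tangent space $\{x:\sum s_ix_i=0\}$ at $1$. For $u\in\mathcal U$
put $g_i=u_h\cdots u_{i+1}$ if $i\le h$, and $g_i=u_k\cdots u_{i+1}$ if $i>h$, and define
\[
A_i^u=g_i\,u_iA_i\,g_i^{-1}.
\]
The products telescope, and both sides of (\ref{e:main}) get multiplied on the left by
$u_h\cdots u_1$. Thus $A^u$ is again a solution, with the same ranks as $A$. Let
\[
Z_i=\{A_iE: E\in\End(V),\ EA_i=A_iE\}.
\]
An element of $Z_i$ commutes with $A_i$, kills $\Ker A_i$, and has image in $\Ima A_i$.
It follows that $\bigcap Z_i=0$ if $A$ is stable. If $A$ is invertible and irreducible,
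then $\bigcap Z_i=\C1$. The next lemma adapts a standard argument for invertible tuples
with trivial centralizer, for which see \cite{Kostov}.

\begin{lem}\label{l:deform}
\textup{(i)} Let $A$ be stable. If each $A_i'$ is sufficiently close to $A_i$ and has the
same rank, then there is a stable solution whose terms are conjugate to the $A_i'$.

\textup{(ii)} Let $A$ be stable, or invertible and irreducible. Then
\[
\mathcal S=\{u\in\mathcal U: u_iA_i\text{ is conjugate to }A_i\text{ for all }i\}
\]
is a manifold near $1$. If $G_1,\dots,G_k\in\End(V)$ and $\sum s_i\tr(x_iG_i)=0$ for all
$x\in T_1\mathcal S$, then there is $F\in\End(V)$ with $F-G_i\in Z_i$ for all $i$.
\end{lem}

\begin{proof}
Let $\mathcal M_i$ be the manifold of endomorphisms with the same rank as $A_i$. It is an
orbit for left and right multiplication, so $(u,g)\mapsto guA_ig^{-1}$ is a submersion
$\GL(V)^2\to\mathcal M_i$. For the trace form, $[\End(V),A_i]$ is the orthogonal of the
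centralizer of $A_i$. Hence $xA_i\in[\End(V),A_i]$ if and only if $x\in Z_i^\perp$.

(i) Here $\sum Z_i^\perp=\End(V)$. Given tangent vectors $x_iA_i+[x_i',A_i]$ to the
$\mathcal M_i$, we can therefore change the $x_i$ by elements of $Z_i^\perp$, adjusting
the $x_i'$ to compensate, so that $\sum s_ix_i=0$. Thus the map
$\mathcal U\times\GL(V)^k\to\prod\mathcal M_i$ given by conjugating the $u_iA_i$ is a
submersion at $1$. The solutions $A^u$ are stable for $u$ near $1$, and (i) follows.

(ii) By the first paragraph, the set $\mathcal S_i$ of $u_i$ with $u_iA_i$ conjugate to
$A_i$ is a manifold, with tangent space $Z_i^\perp$ at $1$. The map
$u\mapsto u_h\cdots u_1(u_k\cdots u_{h+1})^{-1}$ on $\prod\mathcal S_i$ has derivative
$\sum s_ix_i$ at $1$. It is a submersion there, to $\GL(V)$ in the stable case and to
$\SL(V)$ in the invertible case. Thus $\mathcal S$ is a manifold near $1$, and
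$T_1\mathcal S$ is the intersection of $\bigoplus Z_i^\perp$ with
$\{x:\sum s_ix_i=0\}$. Taking annihilators gives the last assertion.
\end{proof}

\section{Scott's inequality and weights}\label{s:scott}
Scott's argument \cite{Scott} does not need all the matrices to be invertible.

\begin{lem}\label{l:scott}
If $A$ is a stable solution of type $(\zeta,c)$, and $B$ is an invertible solution of
type $(\zeta,d)$, then $(c,d)\le0$.
\end{lem}

\begin{proof}
Let $A$ act on $V$ and $B$ on $V'$. A homomorphism from $B$ to $A$ has image in
$\bigcap\Ima A_i$, and one from $A$ to $B$ kills $\sum\Ker A_i$. Both are zero by stability.

The operators $M_i(X)=A_iXB_i^{-1}$ form a solution on $H=\Hom(V',V)$. Let $P_i$ be the
product of the factors preceding $M_i$ on its side of the equation. There is a complex
\[
H\longrightarrow\bigoplus_i\Ima(M_i-1)\longrightarrow H,
\]
with maps $X\mapsto((M_i-1)X)$ and $(X_i)\mapsto\sum s_iP_iX_i$. The kernel of the first
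consists of homomorphisms from $B$ to $A$, so is zero. If a linear form $f$ kills the
image of the second, then $fM_i=f$ for all $i$, by induction along each side. Under the
trace pairing, $f$ is a homomorphism from $A$ to $B$, so it too is zero. Therefore
$\sum\rank(M_i-1)\ge2\dim H$, that is,
\[
\sum_i\dim\Ker(M_i-1)\le(k-2)|c|\,|d| .
\]
Now fix flags for $A_i$ and $B_i$, with the quotients in the same order. The map
$X\mapsto A_iX-XB_i$ sends the space of flag-preserving maps into the subspace of those
inducing zero on all successive quotients. This subspace has codimension
$\sum_jc_{ij}d_{ij}$, so $\dim\Ker(M_i-1)\ge\sum_jc_{ij}d_{ij}$.
\end{proof}

We use the description of weights in \cite[Proposition 11.2(a)]{Kac}. If $\Lambda$ and
$\Lambda-\sigma$ are dominant, with $\sigma\in\N^I$, then $\Lambda-\sigma$ is a weight of
$L(\Lambda)$ if and only if every connected component of the support of $\sigma$ contains
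a vertex $v$ with $\langle\Lambda,\epsilon_v^\vee\rangle\ne0$.

\begin{thm}\label{t:weight}
If there is a stable solution with $A_i\in C_i$, then $\Lambda-\alpha$ is a weight of
$L(\Lambda)$.
\end{thm}

\begin{proof}
We may assume that $n>0$, so that $\nu>0$ by stability. Put $c=\rho+\alpha$. Add to each
$A_i$ a small multiple $t$ of a projection onto $\Ima A_i$. This preserves the rank, and
adds $t$ to the restriction of $A_i$ to its image. By Lemma~\ref{l:deform}(i) we obtain a
stable solution of type $(\zeta,c)$, where $\zeta_{i0}=0$ and
$\zeta_{ij}=\xi_{ij}+t\ne0$ for $1\le j\le w_i$. The spare values $\zeta_{i,w_i+1}$ remain
at our disposal.

We claim that $\pi c$ has nonnegative entries for every $\pi\in W$. The group $W$ does not
alter the entries in positions $0$ and $w_i+1$, so fix $i$ and $1\le j\le w_i$. Let $e$ be
the root with entry $-1$ at $(i,j)$ and $1$ at $(i,w_i+1)$, and let $d=\pi^{-1}e$. Then
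\[
(\pi c)_{ij}=-(\pi c,e)=-(c,d).
\]
The root $d$ has $d_{i,w_i+1}=1$, so $|d|\ge0$. If $|d|=0$, then $-(c,d)$ is an entry of
$c$, and is nonnegative. Otherwise $d$ is strict, and vanishes in position $0$ of every
row. We can choose $\zeta_{i,w_i+1}\neq 0$ so that $d$ satisfies the condition in
Theorem~\ref{t:cb}. There is then an invertible solution of type $(\zeta,d)$, and
Lemma~\ref{l:scott} proves the claim.

Write $\pi c=\rho+\sigma$. Each $\sigma_{ij}$ is a sum of entries of $\pi c$. So is
$\sigma_0=|\pi c|-\nu$, as one sees from a row with $\nu_i=\nu$. Thus $\sigma\in\N^I$, and
we can choose $\pi$ to minimize $\sum_v\sigma_v$. Then
$\pi(\Lambda-\alpha)=\Lambda-\sigma$ is dominant.

Suppose that $\langle\Lambda,\epsilon_v^\vee\rangle=0$ for all $v$ in some connected
component $S$ of the support of $\sigma$. The restriction $\tau$ of $\sigma$ to $S$ has
$(\tau,\epsilon_v)=(\sigma,\epsilon_v)\le0$ for $v\in S$, so $(\tau,\tau)\le0$. Hence $S$
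is not a path, and it contains $0$ and three of the vertices $[i,1]$. These three $i$ have
$\nu_i=\nu$, which gives $\langle\Lambda,\epsilon_0^\vee\rangle\ge\nu>0$, a contradiction.
Thus $\Lambda-\sigma$ is a weight, and so is $\Lambda-\alpha$.
\end{proof}

\section{General position}\label{s:genpos}
In this section we put certain eigenspaces into general position without changing any
conjugacy class. For a vector $y$ and a linear form $\phi$, we write $y\phi$ for the
endomorphism $v\mapsto\phi(v)y$. The following is the observation behind Laffey's theorem
on commutators of rank one \cite{Laffey}.

\begin{lem}\label{l:laffey}
If there are vectors $v_i$ and a linear form $\phi$ with $[A_i,F]=v_i\phi$ for all $i$,
then $\Ker F$ or $\Ima F$ is invariant.
\end{lem}

\begin{proof}
If $\phi$ vanishes on $\Ker F$, then $\Ker F$ is invariant. Otherwise take $z\in\Ker F$
with $\phi(z)=1$. Then $v_i=-FA_iz\in\Ima F$ for all $i$, so $\Ima F$ is invariant.
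\end{proof}

We also use the fact that if a holomorphic family of linear maps $\Psi_u$ has locally
maximal rank at $u=1$, then its derivative in any direction sends $\Ker\Psi_1$ into
$\Ima\Psi_1$. For $0\le i\le h$, put $R_i=A_{i+1}\cdots A_h$.

\begin{lem}\label{l:opposite}
Let $0<h<k$, let $A$ be a solution, and let $\eta,\lambda_1,\dots,\lambda_h\in\C$ with
$\eta\ne0$. Consider the map
\[
\Theta:\Ker(A_k-\eta)\longrightarrow\bigoplus_{i=1}^h\Coker(A_i-\lambda_i),
\qquad y\mapsto(R_iy).
\]
Suppose that its domain has dimension at most that of its codomain, and that one of the
following holds.

\textup{(i)} $A$ is stable, all $\lambda_i=0$, and $A_1,\dots,A_h$ have index at most one.

\textup{(ii)} $A$ is stable, all $\lambda_i=0$, and $A_1,\dots,A_{h-1}$ are invertible.

\textup{(iii)} $A$ is invertible and irreducible, and $\lambda_i=0$ for $i<h$.

\noindent
Then there is a solution in the same conjugacy classes for which $\Theta$ is injective.
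\end{lem}

\begin{proof}
Among the stable solutions in these classes, or the irreducible ones in case (iii), choose
$A$ so that $\Theta$ has maximal rank. Suppose that $\Theta$ is not injective. Take
$0\ne y\in\Ker\Theta$, put $y_i=R_iy$ for $0\le i\le h$, and write
$y_i=(A_i-\lambda_i)z_i$ for $1\le i\le h$. Since $\Theta$ cannot be surjective, there are
linear forms $\phi_1,\dots,\phi_h$, not all zero, with $\phi_i(A_i-\lambda_i)=0$, such that
$\psi=\sum\phi_iR_i$ vanishes on $\Ker(A_k-\eta)$. Write $\psi=\chi(A_k-\eta)$.

For $u\in\mathcal S$, define an endomorphism of $V\oplus V^h$ by
\[
\Psi_u(v,(v_i))=\big((u_kA_k-\eta)v,\ (R_iv-(u_iA_i-\lambda_i)v_i)\big).
\]
We have $A_k^u=u_kA_k$, $A_{i+1}^u\cdots A_h^u=g_iR_i$ and
$\Ima(A_i^u-\lambda_i)=g_i\Ima(u_iA_i-\lambda_i)$. Thus $\dim\Ker\Psi_u$ differs by a
constant from the nullity of the map $\Theta$ for $A^u$, and $\Psi_u$ has locally maximal
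rank at $1$. Now $(y,(z_i))$ lies in $\Ker\Psi_1$, and the form $(-\chi,(\phi_i))$ kills
$\Ima\Psi_1$. Hence
\[
\eta\,\chi(x_ky)+\sum_{i=1}^h\phi_i(x_iA_iz_i)=0\qquad(x\in T_1\mathcal S).
\]
By Lemma~\ref{l:deform}(ii) there is $F$ with $F-G_i\in Z_i$ for all $i$, where
\[
G_i=A_iz_i\phi_i\quad(i\le h),\qquad G_i=0\quad(h<i<k),\qquad G_k=-\eta\,y\chi .
\]
Since $[A_i,F]=[A_i,G_i]$, we obtain
\begin{equation}\label{e:comm}
[A_i,F]=
\begin{cases}
y_{i-1}\phi_i&(i\le h)\\
0&(h<i<k)\\
\eta\,y\psi&(i=k).
\end{cases}
\end{equation}
Let $T=\Ima F$. We have $T\subseteq\Ima A_i$ for every $i$, and $F$ agrees with $G_i$ on
$\Ker A_i$. We derive a contradiction in each case.

(i) Here $G_i=y_i\phi_i$ and $y_i\in\Ima A_i$ for $1\le i\le h$. If $\phi_i\ne0$, then
$\phi_i$ is nonzero on $\Ker A_i$, which is a complement to $\Ima A_i$, and so $y_i\in T$.
If $\phi_i=0$, then $A_i$ preserves $T$ and is bijective on $\Ima A_i$, so $A_iy_i\in T$
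implies $y_i\in T$. Thus for every $i\le h$,
\[
y_{i-1}\in T\ \Longrightarrow\ y_i\in T .
\]
As some $\phi_i$ is nonzero, it follows that $y=y_h\in T$. By (\ref{e:comm}), the matrices
$A_{h+1},\dots,A_k$ preserve $T$, so $y_0=A_{h+1}\cdots A_ky\in T$. Therefore all $y_i$ lie
in $T$, and $T$ is invariant by (\ref{e:comm}). This contradicts stability.

(ii) Here $\phi_i=0$ for $i<h$, and $\psi=\phi_h\ne0$. Thus $F\ne0$ and
Lemma~\ref{l:laffey} applies. By stability $T$ is not invariant, so $\Ker F$ is invariant.
By stability again, $F$ is nonzero on some $\Ker A_i$. Every $G_i$ has image in $\C y$, so
$y\in T$. By (\ref{e:comm}), all $A_i$ with $i\ne h$ preserve $T$. So does
$A_h=(A_1\cdots A_{h-1})^{-1}A_{h+1}\cdots A_k$, and $T$ is invariant after all.

(iii) Again $\phi_i=0$ for $i<h$ and $\psi=\phi_h\ne0$, so $F$ is not a scalar. If $\mu$ is
an eigenvalue of $F$, then Lemma~\ref{l:laffey} for $F-\mu$ contradicts irreducibility.
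\end{proof}

\begin{lem}\label{l:same}
Let $h\le k-2$, let $A$ be a stable solution, and let $\eta\ne0$ satisfy
$\dim\Ker(A_{k-1}-\eta)\le\dim\Ker A_k$. Then there is a solution in the same conjugacy
classes with $\Ker(A_{k-1}-\eta)\cap\Ima A_k=0$.
\end{lem}

\begin{proof}
Choose a stable solution in these classes for which the intersection has least dimension,
and suppose that it contains $y=A_kz\ne0$. The two subspaces cannot span $V$, so there is a
nonzero form $\phi=\chi(A_{k-1}-\eta)$ with $\phi A_k=0$. The family
\[
\Psi_u=(u_{k-1}A_{k-1}-\eta)A_k=u_k^{-1}(A_{k-1}^u-\eta)A_k^u\qquad(u\in\mathcal S)
\]
has locally maximal rank at $1$, and $\Psi_1z=0$ and $\chi\Psi_1=0$. Hence
$\chi(x_{k-1}y)=0$ on $T_1\mathcal S$. Lemma~\ref{l:deform}(ii) gives $F$ with
$F-y\chi\in Z_{k-1}$ and $F\in Z_i$ for $i\ne k-1$.

Now $[A_{k-1},F]=-y\phi\ne0$, and $F$ commutes with the other $A_i$. The image of $F$ is
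nonzero and lies in every $\Ima A_i$, so it is not invariant. Thus $y\notin\Ima F$, and
$\Ker F$ is invariant by Lemma~\ref{l:laffey}. But $F$ maps each $\Ker A_i$ into
$\C y\cap\Ima F=0$, contrary to stability.
\end{proof}

\section{Moving eigenvalues to zero}\label{s:move}
We shall repeatedly use the following remark. Suppose that $A$ has type $(\zeta,c)$, and
that the value $\eta$ occurs just once in row $i$. Let $p$ be any projection onto
$Y=\Ker(A_i-\eta)$. Then $A_i(1-p)$ is zero on $Y$ and agrees with $A_i$ on $V/Y$.
By Lemma~\ref{l:type} we may take $Y$ as the smallest step of the flag, so $A_i(1-p)$
satisfies the condition for row $i$ with $\eta$ replaced by $0$.

To leave the invertible solutions, one must change an eigenvalue on each side of the
equation at the same time.

\begin{lem}\label{l:first}
Suppose that there is an invertible solution of type $(\zeta,c)$. Let $\lambda$ and $\eta$
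be the values at two positions, on opposite sides, where $c$ has entry $1$. Suppose that
each of them is transcendental over the field generated by the values occurring at the
remaining positions. Then there is a solution of the type obtained by replacing both by $0$.
\end{lem}

\begin{proof}
Rearrange so that $\lambda$ is in row $h$ and $\eta$ is in row $k$, and pass to the direct
sum of the composition factors. They are simple eigenvalues of $A_h$ and $A_k$, and taking
determinants shows that they belong to the same irreducible summand. Apply
Lemma~\ref{l:opposite}(iii) to this summand. We get a solution for which there are $y$ and
$\phi$ with $A_ky=\eta y$, $\phi A_h=\lambda\phi$ and $\phi(y)=1$.

Put $p=y\phi$, and replace $A_h$ and $A_k$ by $A_h(1-p)$ and $A_k(1-p)$. The equation
still holds, and the remark above deals with row $k$. The matrix $A_h(1-p)$ agrees with
$A_h$ on $\Ker\phi$ and induces zero on $V/\Ker\phi$, which deals with row $h$.
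\end{proof}

\begin{thm}\label{t:move}
Suppose that there is a solution of type $(\zeta,c)$, and that $\eta=\zeta_{ab}$ occurs and
is transcendental over the field generated by the values occurring at the other positions.
Let $m_i$ be the largest $c_{ij}$ with $\zeta_{ij}=0$, or $0$ if there is none. Assume one
of the following.

\textup{(i)} Zero occurs at most once in each row on the side opposite to $a$, and $c_{ab}$
is at most the sum of the $m_i$ over that side.

\textup{(ii)} Zero occurs in only one row $i$ on the side opposite to $a$, and
$c_{ab}\le m_i$.

\textup{(iii)} $c_{ab}\le m_i$ for some $i\ne a$ on the same side as $a$.

\noindent
Then there is a solution of the type obtained by replacing $\eta$ by $0$.

If \textup{(i)} holds, the side opposite to $a$ has only one factor, and $c_{ab}\le m_a$,
then the new solution can be chosen with the same ranks as the old one.
\end{thm}

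\begin{proof}
In cases (i) and (ii), rearrange so that $a=k>h$, with $i=h$ in case (ii). In case (iii),
rearrange so that $a=k-1>h$ and $i=k$. By Lemma~\ref{l:split} we may assume that the
solution is the sum of an invertible solution and a stable one. Taking determinants shows
that $\eta$ is not an eigenvalue of $A_a$ on the invertible summand. Thus the stable summand
contains $Y=\Ker(A_a-\eta)$, which has dimension $c_{ab}$. It also contains each
$\Ker A_i$, which has dimension at least $m_i$. We can therefore apply
Lemma~\ref{l:opposite}(i), Lemma~\ref{l:opposite}(ii) or Lemma~\ref{l:same} to it.

In case (iii) this allows us to assume that $Y\cap\Ima A_k=0$. Take a projection $p$ onto
$Y$ with $pA_k=0$, and replace $A_{k-1}$ by $A_{k-1}(1-p)$. This leaves $A_{k-1}A_k$
unchanged, and gives the required type.

In cases (i) and (ii) we may assume that $\Theta:Y\to\bigoplus_{i\le h}\Coker A_i$ is
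injective. Hence there are forms $\phi_r$ and indices $i(r)\le h$, for $1\le r\le c_{ab}$,
such that $\phi_rA_{i(r)}=0$ and the forms $\phi_rR_{i(r)}$ restrict to a basis of $Y^*$.
Let $(v_r)$ be the dual basis of $Y$, and put
\[
p_i=\sum_{i(r)=i}v_r\,\phi_rR_i,\qquad q_i=\sum_{i(r)=i}R_iv_r\,\phi_r .
\]
The $p_i$ are orthogonal idempotents, and their sum $p$ is a projection onto $Y$. Moreover
$q_i^2=q_i$, $q_iA_i=0$ and $q_iR_i=R_ip_i$. It follows that
\[
A_1(1-q_1)\cdots A_h(1-q_h)=A_1\cdots A_h(1-p_1)\cdots(1-p_h)=A_{h+1}\cdots A_k(1-p).
\]
For $t\ne1$ we have $(1-tq_i)^{-1}A_i(1-tq_i)=A_i(1-tq_i)$. Thus $A_i(1-q_i)$ lies in the
closure of the conjugacy class of $A_i$, and we have found a solution of the required type.

For the last assertion we have $h=1$, and $A_1$ has index at most one. By the second part
of Lemma~\ref{l:split}, the preliminary steps need not change any ranks. Both $Y$ and
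$\Ker A_k\subseteq\Ker A_1$ embed in $\Coker A_1$, and $c_{ab}\le\dim\Ker A_k$. A general
choice of the $\phi_r$ is therefore linearly independent on both subspaces. Then
$\Ker p+\Ker A_k=V$, so $A_k(1-p)$ and $A_1(1-p)$ have the same images as $A_k$ and $A_1$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{lem}\label{l:nec}
Suppose that there is a solution which is the direct sum of an invertible solution and a
stable one, and in which $A_i\in\overline{C_i}$ has the same nilpotent part as $C_i$.
Then $C_1,\dots,C_k$ is admissible.
\end{lem}

\begin{proof}
The $A_i$ have nullities $\nu_i$, so (\ref{e:syl}) holds. Let $\sigma$ and $\tau$ be the
vectors given by (\ref{e:alpha}) for the stable and invertible summands. By
Theorem~\ref{t:weight}, $\Lambda-\sigma$ is a weight of $L(\Lambda)$. The invertible
summand has type $(\xi,\tau)$, and zero does not occur in it. By Theorem~\ref{t:cb}, $\tau$
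is a sum of strict roots satisfying the determinant condition. Their entries vanish
wherever those of $\tau$ do, so they belong to $\Delta_\xi$.

It remains to consider $\alpha-\sigma-\tau$. Let $r<r'$ be the $t$th and $(t+1)$st
positions at which a value $\lambda\ne0$ appears in $\xi_{i1},\dots,\xi_{i,w_i}$. Then
$\epsilon_{ir}+\dots+\epsilon_{i,r'-1}\in\Delta_\xi$. Take this root with multiplicity
\[
\dim\Ker(A_i-\lambda)^t-\dim\Ker(X-\lambda)^t\ge0\qquad(X\in C_i).
\]
By (\ref{e:alpha}), the sum of these roots over all $i,\lambda,t$ is $\alpha-\sigma-\tau$.
\end{proof}

\begin{thm}\label{t:suff}
If $C_1,\dots,C_k$ is admissible, then there is a solution with $A_i\in\overline{C_i}$.
If moreover $h=k-1$ and $C_k$ has index at most one, it can be chosen with
$\dim\Ker A_i=\nu_i$ for all $i$.
\end{thm}

\begin{proof}
Fix a decomposition (\ref{e:adm}). We first construct a solution of type
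$(\xi,\rho+\sigma)$. If $\nu=0$, this array is zero, so assume that $\nu>0$. Then $0<h<k$
by (\ref{e:syl}), and after rearranging we have $\nu_k=\nu$. No rearrangement is needed if
$h=k-1$.

By (\ref{e:syl}) there are subsets $J_1,\dots,J_\nu$ of $\{1,\dots,k\}$ such that each $i$
lies in exactly $\nu_i$ of them, and each of them contains an index $i\le h$. They all
contain $k$. Let $\rho^r$ be the array whose $i$th row has just one nonzero entry, a $1$, in
position $0$ if $i\in J_r$ and in position $1$ otherwise. It is a root, being obtained from
$\epsilon_0$ by permuting entries within rows. The weight
\[
\Lambda^r=(|J_r|-2)\Lambda_0+\sum_{i\notin J_r}\Lambda_{i1}
\]
is dominant, and is related to $\rho^r$ as in (\ref{e:rho}). We have $\rho=\sum\rho^r$ and
$\Lambda=\sum\Lambda^r$. Since $L(\Lambda)$ is a subquotient of
$\bigotimes L(\Lambda^r)$, we can write $\sigma=\sum\sigma^r$ with $\Lambda^r-\sigma^r$ a
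weight of $L(\Lambda^r)$.

We show that $c^r=\rho^r+\sigma^r$ is a strict root. For $v\in I$ we have
$(\rho^r-\epsilon_v,\rho^r-\epsilon_v)\ge4$, so $\rho^r-\epsilon_v$ is neither zero nor a
root. In the Kac-Moody Lie algebra of $\hat\Gamma$, a root vector for $-\rho^r$ is therefore
a highest weight vector, of weight $\Lambda^r$, for the subalgebra generated by the
Chevalley generators indexed by $I$. The module it generates has $L(\Lambda^r)$ as a graded
quotient. Hence the root space for $-\rho^r-\sigma^r$ is nonzero, and clearly $|c^r|>0$.

Define $\zeta$ by replacing all zeros among the $\xi_{ij}$, including the $\xi_{i0}$, by
numbers which are algebraically independent over the field generated by the $\xi_{ij}$.
Fix $r$. Since $c^r_{k0}=1$, we can alter $\zeta_{k0}$ so that Theorem~\ref{t:cb} gives an
invertible solution with array $c^r$. Take $i\in J_r$ with $i\le h$. The altered value of
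$\zeta_{k0}$ is $\zeta_{i0}$ times a Laurent monomial in the remaining values, so
Lemma~\ref{l:first} lets us replace both by $0$. By Theorem~\ref{t:move}(ii) we can then
replace $\zeta_{i0}$ by $0$ for the other $i\le h$ in $J_r$. For $i\notin J_r$ this value
does not occur. Taking the direct sum over $r$, we obtain a solution of type
$(\zeta',\rho+\sigma)$, where $\zeta'_{i0}=0$ for $i\le h$ and for $i=k$, and $\zeta'$
agrees with $\zeta$ elsewhere.

At the positions where $\xi_{ij}=0$, the arrays $\rho+\sigma$ and $\rho+\alpha$ agree, by
the definition of $\Delta_\xi$. By (\ref{e:cols}), their entries there are at most
$\nu_i\le\nu$. We now replace the remaining independent numbers by $0$, one at a time.
We begin with those in row $k$, using (\ref{e:syl}) and Theorem~\ref{t:move}(i). Next we
treat rows $1,\dots,h$, using Theorem~\ref{t:move}(ii); this applies because row $k$ is
still the only row on its side in which zero occurs. Finally we treat rows
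$h+1,\dots,k-1$, using Theorem~\ref{t:move}(iii) with $i=k$. The result is a solution of
type $(\xi,\rho+\sigma)$.

If $h=k-1$ and $C_k$ has index at most one, only the second of these three stages is
needed. The nullities are exactly $\nu_i$ when it begins, and they can be preserved by the
last part of Theorem~\ref{t:move}.

Now add, as a direct summand, an invertible solution for each strict root in the list
$\beta,\gamma,\dots$, using Theorem~\ref{t:cb}. This leaves the nullities unchanged, and
gives a solution of some type $(\xi,c)$. The array $\rho+\alpha$ is obtained from $c$ by
adding the other roots in the list. Each of these transfers a unit to a later position in
the same row with the same eigenvalue. Thus the sum of the $c_{ij}$ over the first $t$
positions with $\xi_{ij}=\lambda$ is at least the corresponding sum for $\rho+\alpha$. By
Lemma~\ref{l:type},
\[
\dim\Ker(A_i-\lambda)^t\ge\dim\Ker(X-\lambda)^t\qquad(X\in C_i)
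\]
for all $\lambda$ and $t$. By the Gerstenhaber-Hesselink criterion, recalled in
\cite[\S2]{CB}, this says that $A_i\in\overline{C_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The modified classes lie in the closures of the original ones, so sufficiency follows from
Theorem~\ref{t:suff}. Conversely, if there is a solution with $A_i\in\overline{C_i}$, then
by Lemma~\ref{l:split} there is one which is the direct sum of an invertible solution and a
stable one. Replace the nilpotent part of each $C_i$ by that of $A_i$, and apply
Lemma~\ref{l:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
If there is a solution with the stated properties, then the classes are admissible by the
second part of Lemma~\ref{l:split} and Lemma~\ref{l:nec}.

Conversely, Theorem~\ref{t:suff} and the second part of Lemma~\ref{l:split} give a solution
with $A_i\in\overline{C_i}$ and $\dim\Ker A_i=\nu_i$ which is the direct sum of an
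invertible solution and a stable one. The nilpotent part of $A_i$ belongs to the stable
summand. It is a limit of matrices conjugate to the nilpotent part of $C_i$, and it has the
same rank as they do. By Lemma~\ref{l:deform}(i) we can deform the stable summand so that
it has the required nilpotent parts, keeping its invertible parts up to conjugacy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:exact}]
Every solution with $A_i\in\overline{C_i}$ is stable. Otherwise Lemma~\ref{l:split} would
give a nonzero invertible summand, whose vector $\tau$ satisfies $\tau\le\alpha$ by
semicontinuity of rank. As in the proof of Lemma~\ref{l:nec}, $\tau$ would be a sum of
strict roots in $\Delta_\xi$, contrary to hypothesis.

The conditions are therefore necessary, by Theorem~\ref{t:weight}. If they hold, then the
classes are admissible, and Theorem~\ref{t:suff} gives a solution with
$A_i\in\overline{C_i}$ and $\dim\Ker A_i=\nu_i$. It is stable, so
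Lemma~\ref{l:deform}(i) gives a solution with $A_i\in C_i$.
\end{proof}

\end{document}
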